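# A short proof of the Yang–Rademacher decay theorem for reaction–subdiffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Rademacher determined the large-time behaviour of the Fourier modes of two-species reaction–subdiffusion systems with rational exponent $\gamma$. Unstable modes grow exponentially, and stable modes decay like an explicit multiple of $t^{\gamma-2}$. We give a short proof with no integration along a branch cut: we differentiate the Laplace transform twice and apply the triangle inequality on the line $\operatorname{Re}s=1/t$. The proof works for every real $\gamma\in(0,1)$ and any number of species. The same argument gives the expansions for their second model.

## 1. Introduction

Fix $\gamma\in(0,1)$ and put
$$\delta=1-\gamma,\qquad k_\gamma(t)=\frac{t^{\gamma-1}}{\Gamma(\gamma)},\qquad \mathbb H=\{s\in\mathbb C:\operatorname{Re}s\ge0\}.$$
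All powers are principal values. The Riemann–Liouville derivative is $\mathfrak D^\delta u=(k_\gamma*u)'$.

The Fourier mode with wavenumber $q$ of the system $\partial_tu=D\,\mathfrak D^\delta\partial_x^2u+Au$ solves
$$u'=Au-B\,\mathfrak D^\delta u,\qquad u(0)=u_0,\tag{1}$$
with $B=q^2D$. Define
$$T(s)=sI+s^\delta B-A,\qquad R(s)=T(s)^{-1}.$$
The equation $\det T(s)=0$ is the dispersion relation.

**Theorem 1.** *Let $\gamma\in(0,1)$, and let $A,B$ be complex $N\times N$ matrices with $A$ invertible. The set $Z$ of zeros of $\det T$ in $\mathbb H$ is finite, and as $t\to\infty$ the solution of (1) satisfies*
$$u(t)=\sum_{z\in Z}\operatorname*{Res}_{s=z}\,e^{st}R(s)u_0+\frac{1-\gamma}{\Gamma(\gamma)}\,A^{-1}BA^{-1}u_0\;t^{\gamma-2}+o(t^{\gamma-2}).\tag{2}$$

This formula contains the main decay and growth theorem of Yang and Rademacher [11, Theorem 4.3]. Section 3 states their theorem and reads it off from (2).

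### Previous work

Power-law decay was found by Henry and Wearne [6] for $\gamma=1/2$. Yang and Rademacher obtained the exponent and the coefficient for two species and rational $\gamma$. They left irrational $\gamma$ open [11, Remark 4.5].

Their proof [11, Appendix B] is the only one of this theorem that I know. It counts poles by the substitution $s=z^m$, chooses a slanted branch cut that avoids them, and integrates over a keyhole contour. It then estimates the large and small arcs, expands the jump across the cut in powers of $|s|^{1/m}$, and evaluates the result by incomplete Gamma integrals.

This is an instance of the classical Hankel-contour method [3], which is not in itself restricted to rational exponents. For related fractional systems of arbitrary real orders, decay bounds were proved by contour integration by Diethelm, Thai and Tuan [2] and by Li, Liu and Wada [7]. Nguyen, Nguyen and Witt [8] recently avoided contours by using Mittag-Leffler kernels and weighted Volterra estimates. Their method gives upper bounds under a smallness condition on the coupling.

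### What is new

We avoid the Hankel contour altogether and still obtain the exact coefficient. The idea is to study $t^2u(t)$ in place of $u(t)$. Its transform $R''u_0$ decays fast enough to be absolutely integrable along vertical lines. Its singularity at $0$ has order $1+\gamma>1$, and for such a singularity the triangle inequality already gives the correct power of $t$.

No estimate and no root in the open left half-plane is used. There are no arcs, no choice of cut, no jump expansion, and no use of Watson's lemma or Hankel's formula. The tools are Fourier inversion, Cauchy's theorem for rectangles, dominated convergence, and the elementary transform
$$\mathcal L\Big[e^{\mu t}\,\frac{t^{\alpha-1}}{\Gamma(\alpha)}\Big](s)=(s-\mu)^{-\alpha}\qquad(\alpha>0).\tag{3}$$
Irrational $\gamma$, multiple roots and arbitrary $N$ need no extra work.

The underlying devices are classical. The line $\operatorname{Re}s=1/t$ is the analogue of the circle $|z|=1-1/n$ in coefficient asymptotics; compare Flajolet and Odlyzko [5]. Bounding a function through derivatives of its Laplace transform is also familiar; see [1, 10]. The contribution here is to show that these two devices suffice for the whole theorem. No result of the cited works is used in the proofs.

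## 2. Proof of Theorem 1

Theorem 1 needs the following lemma only for $M=\{0\}$ and $n=2$. The general case has the same proof and is used in Section 4.

**Lemma 2.** *Let $f$ be a continuous, exponentially bounded function on $[0,\infty)$ with values in a finite-dimensional space. Let $M\subset i\mathbb R$ be finite and nonempty, and suppose $F=\mathcal Lf$ extends meromorphically to a neighbourhood of $\mathbb H\setminus M$. Suppose that for some integer $n\ge1$ and some $\alpha\in(1,2]$, with $s\in\mathbb H$,*

* *(a) $F^{(n)}(s)=O(|s|^{-2})$ as $s\to\infty$;*
* *(b) $(-1)^n(s-\mu)^\alpha F^{(n)}(s)\to c_\mu$ as $s\to\mu$, for each $\mu\in M$.*

*Then the set $Z$ of poles of $F$ in $\mathbb H\setminus M$ is finite, and*
$$f(t)=\sum_{z\in Z}\operatorname*{Res}_{s=z}e^{st}F(s)+\frac{t^{\alpha-1-n}}{\Gamma(\alpha)}\Big(\sum_{\mu\in M}c_\mu e^{\mu t}+o(1)\Big).$$

*Proof.* By (a) and (b), the poles stay away from $\infty$ and from $M$, so there are finitely many. Let $p(t)$ be the sum of the residues, and let $P(s)$ be the sum of the principal parts of $F$ at these poles. A term $C(s-z)^{-j}$ of $P$ contributes $Ce^{zt}t^{j-1}/(j-1)!$ to $p$. Hence $\mathcal Lp=P$ by (3).

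We must show that
$$g(t)=t^n\big(f(t)-p(t)\big)-\sum_{\mu}c_\mu e^{\mu t}\frac{t^{\alpha-1}}{\Gamma(\alpha)}$$
is $o(t^{\alpha-1})$. Its transform
$$G(s)=(-1)^n(F-P)^{(n)}(s)-\sum_\mu c_\mu(s-\mu)^{-\alpha}$$
is holomorphic at every point of $\mathbb H\setminus M$. It is $O(|s|^{-\alpha})$ at infinity by (a), and $o(|s-\mu|^{-\alpha})$ at each $\mu$ by (b). Thus
$$|G(s)|=\varepsilon(s)\sum_\mu|s-\mu|^{-\alpha},$$
where $\varepsilon$ is bounded on $\mathbb H\setminus M$ and tends to $0$ at each point of $M$.

Since $\alpha>1$, Fourier inversion gives, for $t>0$ and large $x$,
$$g(t)=\frac1{2\pi}\int_{\mathbb R}e^{(x+iy)t}\,G(x+iy)\,dy.$$
By Cauchy's theorem for rectangles and the decay of $G$, the integral is the same for all $x>0$. Take $x=1/t$:
$$|g(t)|\le\frac e{2\pi}\int_{\mathbb R}|G(1/t+iy)|\,dy
=\frac{e\,t^{\alpha-1}}{2\pi}\sum_\mu\int_{\mathbb R}\frac{\varepsilon\big(\mu+\frac{1+i\eta}{t}\big)}{|1+i\eta|^{\alpha}}\,d\eta.\tag{4}$$
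Each of the last integrals tends to $0$ by dominated convergence. ∎

**Proof of Theorem 1.** As usual, a solution of (1) is a continuous solution of the integrated equation
$$u=u_0+K*u,\qquad K(t)=A-k_\gamma(t)B.$$
For large $\sigma$ we have $\int_0^\infty e^{-\sigma t}|K(t)|\,dt<1$. The right side is then a contraction in the norm $\sup e^{-\sigma t}|u(t)|$, both on $[0,\infty)$ and on each $[0,t_0]$. So the solution exists, is unique and is exponentially bounded. Writing $u(t)=U(t)u_0$ and taking transforms gives $\mathcal LU=R$.

The matrix $R$ is meromorphic off $(-\infty,0]$, and its poles are the zeros of $\det T$. Also,
$$R(s)\to-A^{-1}\quad(s\to0),\qquad R(s)=O(|s|^{-1})\quad(s\to\infty).$$
Differentiating $R'=-RT'R$, where $T'=I+\delta s^{-\gamma}B$, gives
$$R''=\gamma\delta\,s^{-1-\gamma}\,RBR+2\,RT'RT'R.\tag{5}$$
At infinity this is $O(|s|^{-3})$. At $0$ the last term is $O(|s|^{-2\gamma})=o(|s|^{-1-\gamma})$, so
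$$s^{1+\gamma}R''(s)\to\gamma\delta\,A^{-1}BA^{-1}.$$
Apply Lemma 2 to $U$ with $M=\{0\}$, $n=2$ and $\alpha=1+\gamma$. Since $\gamma\delta/\Gamma(1+\gamma)=(1-\gamma)/\Gamma(\gamma)$, we obtain (2). ∎

## 3. The two-species theorem

The setting of [11] is
$$A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\mathbb R^{2\times2},\qquad B=q^2D,\qquad D=\operatorname{diag}(1,d),\quad d>0,$$
with the Turing conditions $a_1>0>a_4$ and $\operatorname{tr}A<0<\det A$. These imply $a_2a_3<0$.

Let $\Lambda$ be the set of zeros of $\det T$, over all real $q$, in a slit plane containing $\mathbb H\setminus\{0\}$. Let $\lambda=\sup\operatorname{Re}\Lambda$. Let $S^+$ be the set of pairs $(s,q)$ such that $s\in\mathbb H$ is a zero for the wavenumber $q$ and $\operatorname{Re}s=\lambda$.

**Corollary 3** ([11, Theorem 4.3], for all real $\gamma\in(0,1)$).

*(1) Let $(s_0,q)\in S^+$, and let $k$ be the multiplicity of the zero $s_0$. Then*
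$$L=\frac1{(k-1)!}\lim_{s\to s_0}(s-s_0)^kR(s)$$
*is a nonzero matrix, so $C_{\exp}=Lu_0\ne0$ for almost all $u_0$. If $s_0$ is real, then*
$$u(t)=C_{\exp}\,t^{k-1}e^{s_0t}+o(t^{k-1}e^{t\operatorname{Re}s_0}).\tag{6}$$
*If $s_0$ is not real, then $k=1$ and*
$$u(t)=C_{\exp}\,e^{s_0t}+\overline Lu_0\,e^{\bar s_0t}+O(t^{\gamma-2}).\tag{7}$$

*(2) Suppose that $\lambda=0$ and $S^+=\emptyset$, or that $\lambda<0$, or that $\Lambda=\emptyset$. Then for all $q\neq0$ and $u_0\ne0$ we have $u(t)=C_{\rm alg}t^{\gamma-2}+o(t^{\gamma-2})$, where*
$$C_{\rm alg}=-\frac{q^2\sin(\pi\delta)\,\Gamma(2-\gamma)}{\pi(\det A)^2}
\begin{pmatrix}-a_4^2-a_2a_3d&a_2a_4+a_1a_2d\\ a_3a_4+a_1a_3d&-a_1^2d-a_2a_3\end{pmatrix}u_0\ne0.$$

In [11], formula (6) is also stated for non-real $s_0$. In that case the conjugate term in (7) cannot be omitted, because real data give real solutions. This necessary correction is the only change to their assertions.

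*Proof.* (2) Each hypothesis implies $Z=\emptyset$ for every $q$. The displayed matrix equals $-(\det A)^2A^{-1}DA^{-1}$, which is invertible. Euler's reflection formula gives $\sin(\pi\delta)\Gamma(2-\gamma)/\pi=(1-\gamma)/\Gamma(\gamma)$. So the claim is formula (2).

(1) We have $R=\operatorname{adj}T/\det T$, and $\operatorname{adj}T$ has the constant entry $a_2\neq0$. Hence $R$ has a pole of order exactly $k$ at $s_0$. Thus $L\ne0$, and the residue at $s_0$ in (2) is $(Lu_0+o(1))\,t^{k-1}e^{s_0t}$. There is no error term when $k=1$.

Formulas (6) and (7) now follow from (2) and the next claim, which rules out further zeros on the same vertical line. That possibility is not discussed in [11].

*Claim: either $Z\subset(0,\infty)$, or $Z$ consists of two simple conjugate zeros.*

We use the Noshiro–Warschawski argument for injectivity (see [4, 9]). Put $s=e^\zeta$ and
$$\psi(\zeta)=s^{-\delta}\det T(s)=s^{1+\gamma}+(1+d)q^2s+dq^4s^\delta-(\operatorname{tr}A)s^\gamma+(\det A)s^{-\delta}-q^2(a_1d+a_4).$$
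Up to a constant, this is a sum $\sum b_je^{\nu_j\zeta}$ with $b_j\ge0$, $b_1=1$ and $0<|\nu_j|<2$. Therefore
$$\operatorname{Im}\psi'(x+iy)=\sum_j b_je^{\nu_jx}\,\nu_j\sin(\nu_jy)>0\qquad(0<y\le\pi/2).$$
Suppose $\psi(\zeta_0)=0$ with $0<\operatorname{Im}\zeta_0\le\pi/2$. Then this zero is simple. For any other $\zeta$ with $0\le\operatorname{Im}\zeta\le\pi/2$,
$$\operatorname{Im}\frac{\psi(\zeta)}{\zeta-\zeta_0}=\int_0^1\operatorname{Im}\psi'\big(\zeta_0+\tau(\zeta-\zeta_0)\big)\,d\tau>0,$$
so $\psi(\zeta)\neq0$. Since $Z$ is symmetric under conjugation, the claim follows. ∎

**Remark (rate of convergence).** One more derivative improves the remainder in (2) to $O(t^{2\gamma-3})$. Differentiate (5), and use $R=-A^{-1}+O(|s|^\delta)$ and $R'=O(|s|^{-\gamma})$ at $0$. The function $G$ of Lemma 2 then satisfies $G'=O(|s|^{-1-2\gamma})$ at $0$ and $G'=O(|s|^{-2-\gamma})$ at infinity. Hence $|G'|\le C|s|^{-1-2\gamma}$ on $\mathbb H\setminus\{0\}$.

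The inequality in (4), applied to $tg(t)$ and its transform $-G'$, gives $tg(t)=O(t^{2\gamma})$. The remainder in (2) is $t^{-2}g(t)u_0$, which proves the bound. For $\delta=\ell/m$ it is at least as strong as the bound $O(t^{-1-(\ell+1)/m})$ in [11, Appendix B].

## 4. The creation–annihilation model

After diagonalising the reaction matrix, the second model of [11] reads
$$w'=Jw-Be^{Jt}\,\mathfrak D^\delta(e^{-Jt}w),\qquad w(0)=w_0,\qquad J=\operatorname{diag}(\mu_1,\dots,\mu_N).\tag{8}$$
It is treated in [11, Appendix E] by a contour with two branch cuts. Here it is another application of Lemma 2.

Put $a=\max_j\operatorname{Re}\mu_j$ and $M=\{\mu_j:\operatorname{Re}\mu_j=a\}$. Let $E_\mu$ be the coordinate projection onto $\ker(J-\mu I)$, and set
$$S(s)=sI-J,\qquad Q=(S^\gamma+B)^{-1},\qquad F=S^{-\delta}Q.$$

**Theorem 4.** *Let $\gamma\in(0,1)$, and let $B$ be a complex $N\times N$ matrix such that $Q(\mu)$ exists for each $\mu\in M$. The set $Z$ of zeros of $\det(S^\gamma+B)$ in $\operatorname{Re}s\ge a$ is finite, and*
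$$w(t)=\sum_{z\in Z}\operatorname*{Res}_{s=z}e^{st}F(s)w_0+\frac{t^{-\gamma}}{\Gamma(1-\gamma)}\sum_{\mu\in M}e^{\mu t}E_\mu Q(\mu)w_0+o(t^{-\gamma}e^{at}).\tag{9}$$

*Proof.* Replacing $w$ by $e^{-at}w$ and $J$ by $J-aI$, we may assume $a=0$. With $\kappa(t)=k_\gamma(t)e^{Jt}$, the integrated form of (8) is
$$w=w_0+K*w,\qquad K=J-B\kappa+BJ(1*\kappa).$$
As before, it has a unique solution, which is exponentially bounded. Its transform is $(S+BS^\delta)^{-1}w_0=Fw_0$.

The matrix $F$ is meromorphic near $\mathbb H\setminus M$, and its set of poles in $\mathbb H\setminus M$ is $Z$. From $Q'=-\gamma QS^{-\delta}Q$ we get
$$-F'=\delta S^{-1-\delta}Q+\gamma F^2.\tag{10}$$
At infinity this is $O(|s|^{-2})$. At $\mu\in M$ we have $F^2=O(|s-\mu|^{-2\delta})$, so
$$-(s-\mu)^{1+\delta}F'(s)\to\delta E_\mu Q(\mu).$$
Apply Lemma 2 to the solution matrix with $n=1$ and $\alpha=1+\delta$. ∎

**Comparison with [11, Theorem 5.4].** There $N=2$, $q\neq0$, $J=V^{-1}AV$ and $B=q^2V^{-1}DV$, with $A,D$ as in Section 3 and $\mu_1\ne\mu_2$. By Cramer's rule, their constants are
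$$C_{{\rm bp},j}=\frac{[Q(\mu_j)w_0]_j}{\Gamma(1-\gamma)},\qquad j=1,2.$$
So our hypothesis holds whenever their constants are defined.

If $Z=\emptyset$, then (9) is the expansion in their parts (2) and (3). Every other term displayed there is $o(t^{-\gamma}e^{at})$. This includes the term from a rightmost root with $\operatorname{Re}s<a$, whose existence we neither need nor assert.

If $Z\ne\emptyset$, then $d\ne1$, because $S^\gamma+q^2I$ is invertible for $\operatorname{Re}s\ge a$. Hence $D$ does not commute with $A$, and $B$ is not diagonal. The adjugate of $S^\gamma+B$ therefore has a nonzero constant entry. As in Section 3, a zero $z$ of multiplicity $k$ contributes $(L_zw_0+o(1))\,t^{k-1}e^{zt}$ with $L_z\neq0$. This gives their part (1), again with the correction that all rightmost zeros must be included.

**The second component for real eigenvalues.** Suppose $N=2$, $\mu_1>\mu_2$ and $Z=\emptyset$. Then (9) gives only $w_2=o(t^{-\gamma}e^{\mu_1t})$, and a second derivative identifies the leading term.

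Normalise $\mu_1=0$. The transform of $w_2$ is $(s-\mu_2)^{-\delta}[Qw_0]_2$, whose first factor is holomorphic at $0$. Near $0$,
$$Q'=O(|s|^{-\delta}),\qquad Q''=\gamma\delta\,QS^{-1-\delta}Q+O(|s|^{-2\delta}).$$
At infinity, differentiating (10) gives $F''=O(|s|^{-3})$. Apply Lemma 2 with $n=2$ and $\alpha=1+\delta$, and undo the normalisation:
$$w_2(t)=\Big(\gamma\,(\mu_1-\mu_2)^{-\delta}\,Q_{21}(\mu_1)\,C_{{\rm bp},1}+o(1)\Big)\,t^{-1-\gamma}e^{\mu_1t}.$$
This coefficient is the negative of $C_{{\rm bp},3}$ as printed in [11]. The sign does not affect the expansions displayed in their theorem, where this term is smaller than the remainder.
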